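\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Rigid bricks and $c$-vectors of wild cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
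Every positive $c$-vector of a quiver is the dimension vector of a rigid brick over its Jacobian algebra, and the converse holds for acyclic quivers and in finite cluster type. We show that the converse fails in every infinite mutation class of connected quivers with a reddening sequence, even for stable modules. In particular, it fails for some cluster-tilted algebra of each connected wild type of rank at least three.
\end{abstract}
\subjclass[2020]{13F60, 16G20}
\keywords{$c$-vectors, rigid modules, Jacobian algebras, stability}
\maketitle

\section{Introduction}
\noindent All algebras in this paper are defined over $\bC$. Let $Q$ be a finite quiver without loops or $2$-cycles, $W$ a non-degenerate potential on $Q$, and $J(Q,W)$ the completed Jacobian algebra \cite{DWZ1}. A finite-dimensional $J(Q,W)$-module $M$ is a \emph{rigid brick} if
$$
\End(M)\cong\bC\quad\text{and}\quad \Ext^1(M,M)=0.
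$$
These are the modules which are spherical objects of the associated $3$-Calabi--Yau category. The \emph{$c$-vectors} of $Q$ are the integer vectors which record the mutations of principal coefficients in its cluster algebra \cite{FZ}. They are defined by a recursion, and a basic problem is to describe them without it.

By work of Nagao \cite{Nagao} and N\'ajera Ch\'avez \cite{NC1,NC2}, every positive $c$-vector is the dimension vector of a rigid brick. If $Q$ is acyclic, then the dimension vector of every rigid brick is a $c$-vector, so the positive $c$-vectors are the real Schur roots (\cite{NC1}, see also \cite{ST}). The same description holds for all quivers mutation equivalent to a Dynkin quiver (\cite{NC2}, see also \cite{NS}). Fu \cite{Fu} defined $c$-vectors of finite-dimensional algebras and proved the analogous statement for quasitilted and for representation-directed algebras.

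The Markov quiver shows that this description cannot hold without some hypothesis (see Example \ref{ex markov}). However, that quiver has no \emph{reddening sequence}, that is, no sequence of mutations leading to a seed whose $c$-vectors are all negative. Quivers mutation equivalent to acyclic ones do have such sequences, as do the quivers of Grassmannians. So the results above leave the following question.

\begin{ques}\label{question}
Let $Q$ be a quiver with a reddening sequence, for instance one which is mutation equivalent to an acyclic quiver. Is the dimension vector of every rigid brick over $J(Q,W)$ a $c$-vector of $Q$?
\end{ques}

The question concerns dimension vectors rather than modules. Over an algebra with relations a brick need not be stable for any weight (see \cite{CKW}), and several rigid bricks can have the same dimension vector. Thus it is not enough to find a rigid brick which is not produced by mutations.

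We prove that the answer is negative in every connected infinite mutation class to which the question applies.

\begin{thm}\label{main1}
Let $Q$ be a connected quiver of infinite mutation type with a reddening sequence. Then there is a quiver $Q'$ mutation equivalent to $Q$ with the following property. For every non-degenerate potential $W'$ on $Q'$, infinitely many dimension vectors of stable rigid bricks over $J(Q',W')$ are not $c$-vectors of $Q'$.
\end{thm}

\begin{remark}
The theorem applies to every connected wild acyclic quiver with at least three vertices, and then $J(Q',W')$ is a cluster-tilted algebra \cite{BIRS}. Counterexamples can be quite small. For the oriented triangle with $3$, $2$ and $5$ arrows, which is two mutations away from an acyclic quiver, there is one of total dimension five (see Example \ref{ex small}).
\end{remark}

The reddening sequence is only used to find a suitable subquiver. Theorem \ref{main1} follows from a more precise statement which does not involve it.

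\begin{thm}\label{main2}
Let $Q$ be a quiver with vertices $u,1,2$ such that the full subquiver on them consists of
\begin{enumerate}
\item $\ell\geq 2$ arrows from $1$ to $2$;
\item $w_1$ arrows from $u$ to $1$ and $w_2$ arrows from $u$ to $2$, where $w_1+w_2\geq1$.
\end{enumerate}
Let $Q_K$ be obtained from $Q$ by $K$ mutations at $2,1,2,1,\dots$ in this order. If $K$ is sufficiently large, then for every non-degenerate potential $W_K$ on $Q_K$, infinitely many dimension vectors of stable rigid bricks over $J(Q_K,W_K)$ supported on $\{u,1,2\}$ are not $c$-vectors of $Q_K$.
\end{thm}

An explicit bound for $K$ is given in \eqref{eq K}.

The proof compares two ways of changing the initial seed. A stable rigid module can be carried from $Q$ to $Q_K$ by tilting at one spherical simple object at a time (Lemma \ref{lem transport}). A $c$-vector of $Q_K$ can be carried back to a $c$-vector of $Q$ by a linear map which depends on its chamber (Lemma \ref{lem change}). Only four linear maps occur, however large $K$ is (Proposition \ref{prop four}). We choose an exceptional representation of the acyclic subquiver so that three of these maps do not give real roots. The fourth gives back the root we started with, but it forces the chamber to meet the imaginary cone, which is impossible.

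We make no claim about quivers of finite mutation type, and we do not determine all the quivers in a given mutation class for which Question \ref{question} has a negative answer.

\medskip
\noindent{\bf Notation and Conventions.}
Quivers are finite and have no loops or $2$-cycles. Modules are finite-dimensional and are viewed as representations, so that $\dim\Ext^1(S_i,S_j)$ is the number $\#(i\to j)$ of arrows from $i$ to $j$. Here $S_i$ is the simple module at $i$. Let $I$ be the vertex set and $\be=(e_i)_{i\in I}$ the standard basis of $\bZ^I$. The dimension vector of $M$ is $[M]\in\bZ^I$. We define a skew-symmetric form on $\bZ^I$ by
$$
\{e_i,e_j\}=\#(j\to i)-\#(i\to j),
$$
and take $(\{e_i,e_j\})$ as the exchange matrix. The opposite convention gives the same results (see Remark \ref{rem opposite}). A \emph{weight} is a linear form on $\bR^I$. We put $[a]_+=\max(a,0)$.

\section{Preliminaries}

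\subsection{Signed mutations}
For $v\in\bZ^I$, the transvection
$$
T_v(x)=x+\{x,v\}v
$$
preserves the skew-symmetric form. We have $T_{-v}=T_v$ and $T_v^{-1}(x)=x-\{x,v\}v$. Also $gT_vg^{-1}=T_{gv}$ for every isometry $g$ of this form.

\begin{definition}
Let $\bff=(f_i)_{i\in I}$ be a basis of $\bZ^I$, $k\in I$, and $\varepsilon\in\{+,-\}$. The \emph{signed mutation} $\mu_k^\varepsilon\bff$ is the basis $(f_i')_{i\in I}$ given by
$$
f'_k=-f_k,\qquad f'_j=f_j+[\varepsilon\{f_j,f_k\}]_+f_k\quad(j\neq k).
$$
\end{definition}

For either sign, $(\{f'_i,f'_j\})$ is the mutation of the matrix $(\{f_i,f_j\})$ at $k$. Signed mutations commute with isometries, and the identity $[a]_+-[-a]_+=a$ gives
\begin{equation}\label{eq signs}
\mu_k^+\bff=T_{f_k}(\mu_k^-\bff).
\end{equation}

Let $Q'$ be obtained from $Q$ by mutations at $k_0,\dots,k_{K-1}$, and let $\theta$ be a weight. Starting with $\bff=\be$, we mutate successively at these vertices. At step $t$ we use the sign $\varepsilon_t$ of $\theta(f_{k_t})$, where $\bff$ is the current basis. We call $\theta$ \emph{generic} for the sequence if none of these values is zero. In this case $(\varepsilon_0,\dots,\varepsilon_{K-1})$ is the \emph{sign sequence} of $\theta$, and we denote the final basis by $\bff^\theta$. The \emph{mutated weight} $\theta'$ on $Q'$ is defined by $\theta'(e_i)=\theta(f_i^\theta)$.

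\subsection{$g$-vectors and $c$-vectors}
Take $Q$ as the quiver of the initial seed. We regard the $g$-vectors of a seed $\Sigma$ as weights, and call the cone which they span the \emph{chamber} $\sigma(Q,\Sigma)$. The chamber of the initial seed is the positive orthant.

\begin{thm}[\cite{DWZ2,NZ}]\label{thm gc}
The following hold for every seed $\Sigma$.
\begin{enumerate}
\item The $g$-vectors of $\Sigma$ form a basis of the lattice of integral weights, and its $c$-vectors form the dual basis of $\bZ^I$.
\item The chamber $\sigma(Q,\Sigma)$ lies in a closed orthant.
\item Suppose that $\varepsilon\theta(e_k)\geq0$ for all $\theta\in\sigma(Q,\Sigma)$, and put $\bff=\mu_k^\varepsilon\be$. If the initial seed is mutated at $k$, then each $g$-vector $g$ of $\Sigma$ is replaced by the weight $e_i\mapsto g(f_i)$.
\item Each $c$-vector has only non-negative or only non-positive entries. The bases of $c$-vectors of adjacent seeds differ by a signed mutation.
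\end{enumerate}
\end{thm}

In particular, the negative of a $c$-vector is a $c$-vector.

\begin{thm}[\cite{Nagao,NC1,NC2}]\label{thm brick}
If $W$ is a non-degenerate potential on $Q$, then every $c$-vector of $Q$ is, up to sign, the dimension vector of a rigid brick over $J(Q,W)$.
\end{thm}

\begin{lem}\label{lem change}
Let $Q'$ be obtained from $Q$ by a sequence of mutations, and let $\Sigma$ be a seed. All interior points $\theta$ of $\sigma(Q,\Sigma)$ are generic and have the same sign sequence, and $\theta'$ is an interior point of $\sigma(Q',\Sigma)$. If $d=(d_i)$ is a $c$-vector of $\Sigma$ with respect to $Q'$, then $\sum_id_if_i^\theta$ is a $c$-vector of $\Sigma$ with respect to $Q$.
\end{lem}

\begin{proof}
By Theorem \ref{thm gc}(1) and (2), the interior of a chamber lies in an open orthant, whichever initial seed is used. Hence the first assertion follows from Theorem \ref{thm gc}(3) by induction, and the $g$-vectors with respect to $Q'$ are the weights $e_i\mapsto g(f_i^\theta)$. The second assertion follows by taking dual bases.
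\end{proof}

\subsection{Stable modules}
A module $M$ is \emph{$\theta$-semistable} if $\theta([M])=0$ and $\theta([M'])\leq0$ for all submodules $M'$. It is \emph{$\theta$-stable} if, in addition, $M\neq0$ and the inequality is strict for $0\neq M'\neq M$. It is \emph{stable} if it is $\theta$-stable for some $\theta$. A stable module has endomorphism algebra $\bC$, and a non-zero $\theta$-semistable module contains a $\theta$-stable one.

The next two lemmas are known (cf.\ \cite{Nagao,Bridgeland,Mou}). We include proofs in order to fix the signs.

\begin{lem}\label{lem transport}
Let $(Q',W')$ be obtained from a non-degenerate $(Q,W)$ by a sequence of mutations, and let $\theta$ be generic for this sequence. For every $\theta$-stable $J(Q,W)$-module $M$ there is a $\theta'$-stable $J(Q',W')$-module $M'$ such that
$$
\Ext^1(M',M')\cong\Ext^1(M,M)\quad\text{and}\quad [M]=\sum_i[M']_i\,f_i^\theta.
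$$
\end{lem}

\begin{proof}
It suffices to treat one mutation, at $k$. Let $\mathcal D$ be the finite-dimensional derived category of the complete Ginzburg algebra of $(Q,W)$. Its standard heart is the category of $J(Q,W)$-modules. By \cite[Theorem 3.2 and Corollary 5.5]{KY}, each of the two tilts of this heart at $S_k$ is equivalent to the category of $J(Q',W')$-modules. The simple objects of the tilt containing $S_k[-1]$ have classes $\mu_k^+\be$, and those of the tilt containing $S_k[1]$ have classes $\mu_k^-\be$.

Suppose that $\theta(e_k)>0$. The first tilt $\mathcal A$ consists of the objects $X$ with cohomology in degrees $0$ and $1$ such that $\Hom(S_k,H^0X)=0$ and $H^1X$ is a sum of copies of $S_k$. By stability $\Hom(S_k,M)=0$, so $M\in\mathcal A$. If $X$ is a subobject of $M$ in $\mathcal A$, then $H^0X$ is a submodule of $M$ by the long exact cohomology sequence. Hence
$$
\theta([X])=\theta([H^0X])-\theta([H^1X])\leq0.
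$$
Equality forces $H^1X=0$ and $H^0X\in\{0,M\}$. So $M$ is stable in $\mathcal A$, and we take for $M'$ the corresponding module. In both hearts the group of self-extensions is $\Hom_{\mathcal D}(M,M[1])$.

If $\theta(e_k)<0$, the dual argument applies to quotients of $M$ in the second tilt.
\end{proof}

\begin{lem}\label{lem empty}
If $\theta$ is an interior point of a chamber, then the only $\theta$-semistable $J(Q,W)$-module is zero.
\end{lem}

\begin{proof}
Otherwise there is a $\theta$-stable module. Mutate from the initial seed to the seed of the chamber. By Lemmas \ref{lem change} and \ref{lem transport}, we obtain a module which is stable for a weight in the open positive orthant. No such weight vanishes on a non-zero dimension vector.
\end{proof}

\subsection{The acyclic subquiver}\label{subsection triple}
Let $Q$ be as in Theorem \ref{main2}. Denote by $\Delta$ the full subquiver on $\{u,1,2\}$ and by $L\subset\bZ^I$ the sublattice spanned by $e_u,e_1,e_2$. Coordinates on $L$ are written in this order. Every oriented cycle of $Q$ passes through a vertex outside $\Delta$. Hence, for any $W$, the $J(Q,W)$-modules supported on $\{u,1,2\}$ are exactly the representations of $\Delta$. This subcategory is closed under submodules, quotients and extensions.

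Let $\eu{\ }{\ }$ be the Euler form of $\Delta$ and put $q(x)=\eu xx$, so that
$$
q(x)=x_u^2+x_1^2+x_2^2-w_1x_ux_1-w_2x_ux_2-\ell x_1x_2.
$$
On $L$ we have $\{x,v\}=\eu xv-\eu vx$. Rigid bricks over $\bC\Delta$ are called \emph{exceptional}, and their dimension vectors satisfy $q=1$. If $x,v\in L$ and $q(v)=1$, then expanding $q$ gives
\begin{equation}\label{eq qT}
q(T_vx)=q(x)+2\{x,v\}\eu xv,\qquad q(T_v^{-1}x)=q(x)-2\{x,v\}\eu vx.
\end{equation}

The Euler form is unimodular, so every linear form on $L_\bR$ can be written uniquely as
$$
\theta_x=-\eu{\,\cdot\,}{x},\qquad x\in L_\bR.
$$
The \emph{imaginary cone} $\mathcal I\subset L_\bR$ is the open set of vectors $x$ with positive coordinates and $q(x)<0$. For its position relative to the exceptional representations, see \cite{DW2}.

\begin{lem}\label{lem imaginary}
No point of a chamber of $Q$ restricts on $L_\bR$ to $\theta_x$ with $x\in\mathcal I$.
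\end{lem}

\begin{proof}
Suppose that there is such a point $\theta$. Since $\mathcal I$ is an open cone, we may assume that $\theta$ is integral and lies in the interior of the chamber. Then $x$ is a dimension vector of $\Delta$.

As $q(x)<0$, there is no dense orbit in the space of representations of dimension $x$. By Rosenlicht's theorem this space has a non-constant rational invariant, and therefore a non-constant semi-invariant. By \cite{DW1,SV}, the semi-invariants are spanned by determinants $c^M$, where $M$ is a representation with $\eu{[M]}{x}=0$, and $c^M(X)\neq0$ if and only if $\Hom(M,X)=\Ext^1(M,X)=0$. Thus these two groups vanish for some $M\neq0$ and some $X$ of dimension $x$.

For a submodule $M'\subset M$ we have $\Ext^1(M',X)=0$, since $\bC\Delta$ is hereditary. So $\theta([M'])=-\dim\Hom(M',X)\leq0$, and $M$ is $\theta$-semistable. This contradicts Lemma \ref{lem empty}.
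\end{proof}

\begin{lem}\label{lem stable}
Let $S$ be an exceptional representation of $\Delta$. If $x\in\mathcal I$ and $\eu{[S]}{x}=0$, then $S$ is $\theta_x$-stable.
\end{lem}

\begin{proof}
The representations $X$ with $\Hom(S,X)=\Ext^1(S,X)=0$ form an extension-closed abelian subcategory, which is equivalent to the category of representations of an acyclic quiver with two vertices \cite{GL,Schofield}. Let $X_1,X_2$ be its simple objects and $r$ the number of arrows. Then $x=\lambda_1[X_1]+\lambda_2[X_2]$ for some real numbers $\lambda_i$, and
$$
\lambda_1^2+\lambda_2^2-r\lambda_1\lambda_2=q(x)<0.
$$
Hence $\lambda_1\lambda_2>0$. Since $x$ has positive coordinates, both $\lambda_i$ are positive.

For a submodule $S'\subset S$ we have $\Ext^1(S',X_i)=0$, so $\eu{[S']}{[X_i]}\geq0$ and $\theta_x([S'])\leq0$. If equality holds, then both pairings vanish, and $[S']$ is proportional to $[S]$. The vector $[S]$ is primitive because $q([S])=1$. Therefore $S'$ is $0$ or $S$.
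\end{proof}

\section{Examples}
\noindent The first example explains the hypothesis in Question \ref{question}. The second is a counterexample to the question, and it displays all the steps of the general argument.

\begin{example}\label{ex markov}
The Markov quiver is the oriented triangle with double arrows $a_1,a_2$, $b_1,b_2$ and $c_1,c_2$. The potential $a_1b_1c_1+a_2b_2c_2$ is non-degenerate \cite{DWZ1}. Let $M$ be the module of dimension $(1,1,1)$ on which $a_1$ and $b_2$ act by $1$ and the other arrows act by $0$. The relations force these four arrows to remain zero in any first order deformation. Hence $M$ is a rigid brick.

The vector $[M]$ lies in the kernel of $\{\ ,\ \}$. No $c$-vector does, because the $c$-vectors of a seed form a basis whose Gram matrix is the exchange matrix of a connected quiver. This quiver has no reddening sequence (see Lemma \ref{lem cyclic}).
\end{example}

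\begin{example}\label{ex small}
Let $Q=\Delta$ with $\ell=2$ and $w_1=w_2=1$. The quiver $Q_2$ is acyclic, and $Q_4$ is the oriented triangle
$$
u\xrightarrow{\ 3\ }1\xrightarrow{\ 2\ }2\xrightarrow{\ 5\ }u,
$$
where the labels are the numbers of arrows. We claim that $d=(1,2,2)$ is the dimension vector of a stable rigid brick over $J(Q_4,W_4)$, and that it is not a $c$-vector of $Q_4$.

Let $S$ be the exceptional representation of $Q$ of dimension $(1,0,1)$. It is stable for the weight $\theta$ taking the values $5,7,-5$ on $e_u,e_1,e_2$. Along the mutations at $2,1,2,1$, the values which determine the signs are $-5,-3,-1,1$. The final basis is
$$
f_u=(1,10,15),\qquad f_1=(0,-3,-4),\qquad f_2=(0,-2,-3).
$$
Since $[S]=f_u+2f_1+2f_2$, Lemma \ref{lem transport} gives a stable rigid brick of dimension $d$.

The following table lists all possible sign sequences of generic weights (see Proposition \ref{prop four}), together with the corresponding vectors $\sum d_if_i^\theta$.
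$$
\begin{array}{c|c|c}
\text{sign sequence}&\sum d_if_i^\theta&q\\ \hline
{-}{-}{-}{-}&(1,3,5)&-3\\
{+}{-}{-}{-}&(1,3,-2)&25\\
{+}{+}{-}{-},\quad{-}{+}{+}{-},\quad{-}{-}{+}{+}&(1,-2,-2)&5\\
{-}{-}{-}{+}&(1,0,1)&1
\end{array}
$$
Suppose that $d$ is a $c$-vector of a seed $\Sigma$ with respect to $Q_4$. By Lemma \ref{lem change} and Theorem \ref{thm brick}, the chamber $\sigma(Q,\Sigma)$ belongs to the last row. Thus it contains a non-zero weight $\theta_x$ vanishing on $(1,0,1)$, which means that $x_u=x_1$. The last two signs mean that $(x_1,x_2)=\alpha(1,2)+\beta(2,3)$ with $\alpha,\beta\geq0$. Then
$$
q(x)=(\alpha+\beta)^2-(\alpha+2\beta)(2\alpha+3\beta)<0,
$$
which contradicts Lemma \ref{lem imaginary}.
\end{example}

\section{Mutations along a multiple arrow}
\noindent In this section and the next, $Q$ is as in Theorem \ref{main2} and we use the notation of Subsection \ref{subsection triple}. Generic weights and sign sequences refer to the $K$ mutations at $2,1,2,\dots$, where $K\geq3$.

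Define integers $U_j$ and vectors $E_j\in L$, for $j\in\bZ$, by
$$
U_0=0,\quad U_1=1,\quad U_{j+1}=\ell U_j-U_{j-1},\qquad E_j=U_je_1+U_{j+1}e_2.
$$
Then $U_{-j}=-U_j$, and the sequence $(U_j)$ is strictly increasing because $\ell\geq2$. We have $E_{-1}=-e_1$ and $E_0=e_2$. For $j\geq0$, the $E_j$ are the dimension vectors of the indecomposable preprojective representations of the subquiver on $\{1,2\}$.

\begin{lem}\label{lem E}
For all $i,j\in\bZ$, we have $\eu{E_i}{E_j}=U_{j-i+1}$, $\{E_i,E_j\}=\ell U_{j-i}$, and $\eu{E_i}{e_u}=0$.
\end{lem}

\begin{proof}
The two sides of the first equality satisfy the same recursion in $i$ and in $j$, and they agree for $i,j\in\{0,1\}$. The second follows from $U_{h+1}+U_{h-1}=\ell U_h$. The third holds because $u$ is a source of $\Delta$.
\end{proof}

We write $T_j$ for $T_{E_j}$.

\begin{lem}\label{lem TT}
The product $T_jT_{j+1}$ is independent of $j$.
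\end{lem}

\begin{proof}
We have $T_{j+1}^{-1}(E_j)=E_j-\ell E_{j+1}=-E_{j+2}$. Hence $T_{j+1}^{-1}T_jT_{j+1}=T_{j+2}$.
\end{proof}

Let $\bb^t$ be the basis obtained from $\be$ by the first $t$ mutations, all taken with the sign $-$. Since $\{-E_{t-1},E_t\}=-\ell$, induction shows that $\bb^t$ has the vector $E_t$ at the vertex to be mutated next, and $-E_{t-1}$ at the other vertex of $\{1,2\}$. Its vectors at $u,1,2$ form a basis of $L$.

\begin{prop}\label{prop four}
If $\theta$ is generic, then $\bff^\theta=g(\bb^K)$ for some
$$
g\in\{\id,\ T_0,\ T_{K-2}T_{K-1},\ T_{K-1}\}.
$$
One of the first three elements occurs unless the sign sequence is $(-,\dots,-,+)$. This sign sequence gives $g=T_{K-1}$, and it is the sign sequence of $\theta$ if and only if
\begin{equation}\label{eq last}
\theta(E_t)<0\quad(0\leq t\leq K-2),\qquad \theta(E_{K-1})>0.
\end{equation}
\end{prop}

\begin{proof}
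Suppose that the basis after $t$ steps is $h(\bb^t)$ for an isometry $h$. By \eqref{eq signs}, the next basis is $h(\bb^{t+1})$ if $\varepsilon_t=-$, and $hT_t(\bb^{t+1})$ if $\varepsilon_t=+$. Therefore
\begin{equation}\label{eq product}
\bff^\theta=T_{t_1}\cdots T_{t_p}(\bb^K),
\end{equation}
where $t_1<\dots<t_p$ are the positions of the plus signs.

Let $z_t$ be the value of $\theta$ on the basis vector mutated at step $t$, and put $z_{-1}=-\theta(e_1)$. At that step the value at the other vertex of $\{1,2\}$ is $-z_{t-1}$, and the $\ell$ arrows point towards the mutated vertex. Hence
$$
z_{t+1}=-z_{t-1}+\ell\min(z_t,0).
$$
Suppose that $z_j>0$ and $z_{j+1}>0$. Then $z_{j+2}=-z_j<0$ and $z_{j+3}=\ell z_{j+2}-z_{j+1}<z_{j+2}$. Moreover, $z_t<z_{t-1}<0$ implies $z_{t+1}<z_t$. So all terms after $z_{j+1}$ are negative.

Assume that there is a plus sign, and let $j\geq0$ be its first position. Since $z_{j+1}=-z_{j-1}$, there are two cases. If $z_{j-1}<0$, then the plus signs are at $j$ and $j+1$, or only at $j$ when $j=K-1$. Otherwise $j=0$, and $z_{-1}=-z_1$ is positive because $\theta$ is generic. Then the only plus sign is at $0$.

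The first two assertions now follow from \eqref{eq product} and Lemma \ref{lem TT}. Finally, $z_t=\theta(E_t)$ as long as all earlier signs are $-$, which gives \eqref{eq last}.
\end{proof}

\section{Exceptional representations crossing the imaginary cone}
\noindent Consider the closed cone
$$
\mathcal C_K=\bR e_u+\bR_{\geq0}E_{K-3}+\bR_{\geq0}E_{K-2}\subset L_\bR.
$$
For $x=ke_u+\alpha E_{K-3}+\beta E_{K-2}$, Lemma \ref{lem E} gives $\theta_x(E_{K-2})=-\beta$ and $\theta_x(E_{K-1})=\alpha$. Thus
\begin{equation}\label{eq cone}
x\in\mathcal C_K\iff\theta_x(E_{K-2})\leq0\leq\theta_x(E_{K-1}).
\end{equation}

\begin{definition}\label{def hidden}
The dimension vector $s$ of an exceptional representation of $\Delta$ is \emph{$K$-hidden} if
\begin{enumerate}
\item every non-zero $x\in\mathcal C_K$ with $\eu sx=0$ lies in $\mathcal I$;
\item none of the vectors $T_{K-1}^{-1}s$, $T_0T_{K-1}^{-1}s$, $T_{K-2}s$ satisfies $q=1$.
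\end{enumerate}
\end{definition}

We will construct infinitely many such vectors for each large $K$. For $y=y_1e_1+y_2e_2$, put
$$
N(y)=-\eu{e_u}{y}=w_1y_1+w_2y_2.
$$
Let $m=N(E_3)$. Then $m\geq U_3=\ell^2-1\geq3$. Define $V_0=0$, $V_1=1$ and $V_{i+1}=mV_i-V_{i-1}$, and set
$$
s_i=V_{i+1}e_u+V_iE_3\qquad(i\geq1).
$$
The recursion gives $2V_i\leq V_{i+1}\leq mV_i$ for $i\geq1$.

\begin{lem}\label{lem s}
The vectors $s_i$ are pairwise non-proportional, and each of them is the dimension vector of an exceptional representation of $\Delta$.
\end{lem}

\begin{proof}
Let $P$ be the exceptional representation of dimension $E_3$. There are no non-zero morphisms between $S_u$ and $P$, and
$$
\Ext^1(P,S_u)=0,\qquad\dim\Ext^1(S_u,P)=m.
$$
By Ringel's simplification \cite{Ringel}, the modules filtered by $S_u$ and $P$ form an extension-closed abelian subcategory equivalent to the category of representations of the Kronecker quiver with $m$ arrows. Its indecomposable preinjective objects are exceptional, and their multiplicities of $S_u$ and $P$ are $(V_{i+1},V_i)$. The $s_i$ are distinct primitive positive vectors, so no two are proportional.
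\end{proof}

For the rest of this section, we assume that
\begin{equation}\label{eq K}
U_{K-5}>\sqrt{\ell m}.
\end{equation}
This holds for all large $K$, and it implies $K\geq7$.

\begin{lem}\label{lem first}
Every $s_i$ satisfies Definition \ref{def hidden}(1).
\end{lem}

\begin{proof}
Let $x=ke_u+y$ be non-zero, where $y=\alpha E_{K-3}+\beta E_{K-2}$ with $\alpha,\beta\geq0$. Put
$$
c=V_i/V_{i+1}\in[1/m,1/2],\qquad p=\eu{E_3}{y}=\alpha U_{K-5}+\beta U_{K-4}.
$$
The equation $\eu{s_i}{x}=0$ reads $N(y)-k=cp$. In particular $y\neq0$, so $y_1$, $y_2$ and $p$ are positive. Since $y_2\geq y_1$ and $w_1+w_2\geq1$,
$$
N(y)\geq y_1=\alpha U_{K-3}+\beta U_{K-2}\geq p.
$$
Hence $k\geq p/2>0$. By Lemma \ref{lem E},
$$
q(y)=\alpha^2+\beta^2+\ell\alpha\beta\leq\frac{\ell}{2}(\alpha+\beta)^2.
$$
Therefore
$$
q(x)=q(y)-k\bigl(N(y)-k\bigr)\leq q(y)-\frac{p^2}{2m}
\leq\frac{(\alpha+\beta)^2}{2}\Bigl(\ell-\frac{U_{K-5}^2}{m}\Bigr),
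$$
which is negative by \eqref{eq K}.
\end{proof}

\begin{prop}\label{prop hidden}
With at most six exceptions, the vectors $s_i$ are $K$-hidden.
\end{prop}

\begin{proof}
By Lemmas \ref{lem s} and \ref{lem first}, only Definition \ref{def hidden}(2) has to be checked. Consider the following quadratic forms on the plane spanned by $e_u$ and $E_3$:
\begin{align*}
\varphi_1(s)&=q(T_{K-1}^{-1}s)-q(s),\\
\varphi_2(s)&=q(T_0T_{K-1}^{-1}s)-q(s),\\
\varphi_3(s)&=q(T_{K-2}s)-q(s).
\end{align*}
A non-zero binary quadratic form vanishes on at most two lines, and each line contains at most one $s_i$. So it suffices to show that the three forms are non-zero at $E_3$.

By \eqref{eq qT} and Lemma \ref{lem E},
\begin{align*}
\varphi_1(E_3)&=-2\{E_3,E_{K-1}\}\eu{E_{K-1}}{E_3}=2\ell U_{K-4}U_{K-5}>0,\\
\varphi_3(E_3)&=2\{E_3,E_{K-2}\}\eu{E_3}{E_{K-2}}=2\ell U_{K-5}U_{K-4}>0.
\end{align*}
Put $v=T_{K-1}^{-1}E_3=E_3-\ell U_{K-4}E_{K-1}$. Then
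$$
\{v,E_0\}=\ell(\ell U_{K-4}U_{K-1}-U_3)>0,\qquad
\eu{v}{E_0}=\ell U_{K-4}U_{K-2}-U_2>0.
$$
Hence $\varphi_2(E_3)=\varphi_1(E_3)+2\{v,E_0\}\eu{v}{E_0}>0$.
\end{proof}

\section{Dimension vectors which are not $c$-vectors}
\noindent We now deduce Theorems \ref{main2} and \ref{main1}, in this order.

\begin{prop}\label{prop main}
Let $Q$ be as in Theorem \ref{main2}, and let $s$ be $K$-hidden. Write
$$
T_{K-1}^{-1}s=d_ub^K_u+d_1b^K_1+d_2b^K_2,
$$
where $\bb^K=(b_i^K)$, and put $d=d_ue_u+d_1e_1+d_2e_2$. Then $d$ is the dimension vector of a stable rigid brick over $J(Q_K,W_K)$ for every non-degenerate potential $W_K$, and $d$ is not a $c$-vector of $Q_K$.
\end{prop}

\begin{proof}
Mutation of quivers with potential is an involution up to right equivalence \cite{DWZ1}. So we may assume that $(Q_K,W_K)$ is obtained from a non-degenerate $(Q,W)$.

Let $S$ be the exceptional representation of dimension $s$. Since $e_u$ lies in $\mathcal C_K$ but not in $\mathcal I$, Definition \ref{def hidden}(1) implies $\eu{s}{e_u}\neq0$. Hence there is a real number $k$ such that
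$$
x=ke_u+E_{K-3}+E_{K-2}
$$
satisfies $\eu sx=0$, and then $x\in\mathcal I$. Let $\theta$ be any weight extending $\theta_x$. By Lemma \ref{lem stable}, $S$ is a $\theta$-stable rigid $J(Q,W)$-module. We have
$$
\theta(E_t)=-U_{K-2-t}-U_{K-1-t},
$$
so \eqref{eq last} holds. Thus $\theta$ is generic and $\bff^\theta=T_{K-1}(\bb^K)$, which gives $s=\sum_id_if_i^\theta$. By Lemma \ref{lem transport}, there is a stable rigid brick of dimension $d$ over $J(Q_K,W_K)$.

Now suppose that $d$ is a $c$-vector of a seed $\Sigma$ with respect to $Q_K$. Let $\eta$ be an interior point of $\sigma=\sigma(Q,\Sigma)$, and write $\bff^\eta=g(\bb^K)$ as in Proposition \ref{prop four}. By Lemma \ref{lem change}, the vector
$$
c=\sum_id_if_i^\eta=gT_{K-1}^{-1}s
$$
is a $c$-vector of $\Sigma$ with respect to $Q$. It lies in $L$, so $q(c)=1$ by Theorem \ref{thm brick}. Definition \ref{def hidden}(2) excludes the first three possibilities for $g$. Therefore $c=s$, and all interior points of $\sigma$ satisfy \eqref{eq last}. By \eqref{eq cone}, every point of $\sigma$ restricts to $\theta_x$ for some $x\in\mathcal C_K$.

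By Theorem \ref{thm gc}(1), one facet of $\sigma$ spans the hyperplane of weights vanishing on $s$. As $L$ has rank three, some point of this facet has non-zero restriction $\theta_x$ to $L_\bR$. Then $x\neq0$, $x\in\mathcal C_K$ and $\eu sx=0$. So $x\in\mathcal I$ by Definition \ref{def hidden}(1), contradicting Lemma \ref{lem imaginary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $K$ satisfy \eqref{eq K}. By Proposition \ref{prop hidden}, there are infinitely many $K$-hidden vectors. The map $s\mapsto d$ of Proposition \ref{prop main} is an automorphism of $L$, so it produces infinitely many dimension vectors with the required properties.
\end{proof}

The following lemma is well known.

\begin{lem}\label{lem cyclic}
A quiver with three vertices which has a reddening sequence is mutation equivalent to an acyclic quiver.
\end{lem}

\begin{proof}
Suppose that every quiver in the mutation class is an oriented triangle. Consider a seed with $\alpha$ arrows $i\to k$, $\beta$ arrows $k\to j$ and $\gamma$ arrows $j\to i$, and with $c$-vectors $c_i,c_j,c_k$. Put
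$$
\delta=\beta c_i+\alpha c_j+\gamma c_k.
$$
Mutation at $k$ reverses the triangle and replaces $\gamma$ by $\alpha\beta-\gamma$. By Theorem \ref{thm gc}(4), it replaces $c_k$ by $-c_k$, and either $c_i$ by $c_i+\alpha c_k$ or $c_j$ by $c_j+\beta c_k$. In both cases $\delta$ is unchanged. The initial seed shows that $\delta$ has positive entries, so no seed has only negative $c$-vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{main2}, we only need to find a quiver in the mutation class of $Q$ which satisfies its hypotheses.

Since the mutation class is infinite, $Q$ has at least three vertices, and some quiver in the class has two vertices joined by at least three arrows. This quiver is connected, so we can add a third vertex to obtain a connected full subquiver $\Gamma$. The existence of a reddening sequence is preserved by mutations and passes to full subquivers \cite{Muller}. Hence $\Gamma$ is mutation equivalent to a connected acyclic quiver $\Delta$ by Lemma \ref{lem cyclic}.

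If $\Delta$ had no multiple arrow, it would be of type $A_3$ or $\widetilde A_2$. These mutation classes contain no triple arrow, so $\Delta$ has two vertices joined by $\ell\geq2$ arrows. Call the remaining vertex $u$. Order the three vertices so that all arrows go forward. Mutation at the last vertex makes it the first, and does not change the multiplicities of the arrows. After at most two such mutations, $u$ is a source of $\Delta$. We label the other two vertices so that the arrows between them go from $1$ to $2$. Then $w_1+w_2\geq1$, because $\Delta$ is connected.

Mutation at a vertex of a full subquiver commutes with restriction to that subquiver. Applying the same mutations to the whole quiver completes the proof.
\end{proof}

\begin{remark}\label{rem opposite}
If the exchange matrix is replaced by its negative, then the negatives of the $g$-vectors obey the rule in Theorem \ref{thm gc}(3). In effect, the initial chamber becomes the negative orthant. Lemma \ref{lem empty} holds for this orthant for the same reason, and the other arguments are unchanged. So the dimension vectors constructed above are not $c$-vectors in either convention.
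\end{remark}

\end{document}
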